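\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{{\mathcal E}_{\varepsilon}}
\newcommand{\Ew}{{\mathcal E}_\eps^{\rm w}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lf}{({\rm LF})}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title{A short proof of leapfrogging for Gross-Pitaevskii vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Jerrard and Smets showed that nearby coaxial vortex rings of the three-dimensional
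Gross-Pitaevskii equation follow the leapfrogging motion described by Helmholtz.
We give a shorter proof, for the same initial data and with a smaller remainder.
Each ring is located by a quadratic moment of the Jacobian, chosen so that its time
derivative sees the vortex core only through its energy. The solution then need not
be approximated inside the cores, and the result follows from two estimates at fixed
time and Gronwall's lemma.
\end{abstract}

\section{Introduction}

This paper deals with cylindrically symmetric solutions $u:\R^3\times\R\to\C$ of the
Gross-Pitaevskii equation
$$
i\partial_t u-\Delta u=\frac1{\eps^2}u(1-|u|^2)
$$
whose vorticity is concentrated on a few thin rings. For small $\eps$ such solutions
behave much like flows of an ideal fluid. Writing $(p,q)={\rm Re}(p\bar q)$, the current
$j(u)=(iu,\nabla u)$ and the Jacobian $Ju=\frac12\curl j(u)$ are, up to constant factors,
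the velocity and the vorticity.

Helmholtz \cite{Hel} argued that two coaxial rings of the same orientation should pass
through one another in turn, a motion known as \emph{leapfrogging}. For the
Gross-Pitaevskii equation this was proved by Jerrard and Smets \cite{JS}, for any number
of rings and all data of nearly minimal energy. Leapfrogging has since been obtained for
the Euler equation \cite{DPMW,BCM,GHH}, and Gross-Pitaevskii solutions following a
general smooth filament have been constructed by gluing \cite{PJMW}. Those works do not
cover the data of \cite{JS}, and we know of no second proof of its results. Our purpose
is to give one which is substantially simpler.

\subsection{Vortex rings and their energy}

Let $\H=\{x=(r,z):r>0\}$, with basis $e_r,e_z$ and measure $dr\,dz$. We set
$x^\perp=(-z,r)$, $\nabla^\perp=(-\partial_z,\partial_r)$, and, throughout,
$$
L:=|\log\eps|.
$$
For symmetric solutions $Ju=(i\partial_ru,\partial_zu)$ is a scalar, and the equation is
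$$
ir\partial_tu-\dv(r\nabla u)=\frac r{\eps^2}u(1-|u|^2).\leqno{({\rm GP})}
$$
The planar and the weighted energies are
$$
\E(u,\Omega)=\int_\Omega e_\eps(u),\qquad \Ew(u,\Omega)=\int_\Omega r\,e_\eps(u),
\qquad e_\eps(u)=\frac{|\nabla u|^2}2+\frac{(1-|u|^2)^2}{4\eps^2},
$$
and $\Ew(u)=\Ew(u,\H)$. By \cite{Ge}, the Cauchy problem is globally well posed in the
energy space of $\R^3$: solutions are continuous in time with values in that space,
conserve the energy, and are limits of $H^2_{\rm loc}$ solutions. We write $u^s$ for the
solution at time $t=s/L$.

A ring through $a\in\H$ has the stream function
\begin{equation}\label{eq:G}
G(x,a)=\sqrt{r\,r(a)}\;F\Big(\frac{|x-a|^2}{r\,r(a)}\Big),\qquad
F(q)=\int_0^\pi\frac{\cos t\,dt}{\sqrt{2(1-\cos t)+q}},
\end{equation}
which is $rA_a$ in the notation of \cite{JS}. The energy and the momentum attached to
$n$ distinct points $a=(a_1,\dots,a_n)$ are
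$$
H_\eps(a)=\sum_k r(a_k)\Big[\pi\log\frac{8r(a_k)}\eps-2\pi+\gamma\Big]
+\pi\sum_{k\ne l}G(a_k,a_l),\qquad P(a)=\pi\sum_k r(a_k)^2,
$$
where $\gamma$ is the core constant of \cite{BBH}, recalled in Appendix \ref{app:B}.
We compare $Ju$ with $\mu_a:=\pi\sum_k\delta_{a_k}$ in the norm of
$\dot W^{-1,1}(\Omega)$,
$$
\|\mu\|_\Omega:=\sup\Big\{\int\varphi\,d\mu\ :\ \varphi\text{ has bounded support, }
\varphi=0\text{ outside }\Omega,\ {\rm Lip}(\varphi)\le1\Big\}.
$$

\subsection{The leapfrogging systems}

The rings are expected to obey
$$
\dot a_k=\frac1{\pi L\,r(a_k)}\nabla^\perp_{a_k}H_\eps(a),\qquad k=1,\dots,n.
\leqno{\lf_\eps}
$$
This system conserves $H_\eps$, and also $P$ because $H_\eps$ is invariant under
translations in $z$. Leapfrogging occurs at mutual distances of order $L^{-1/2}$. Given
$(r_0,z_0)\in\H$, the substitution
\begin{equation}\label{eq:ais}
a_{k,\eps}(s)=\Big(r_0,\,z_0+\frac s{r_0}\Big)+\frac{b_k(s)}{\sqrt L}
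\end{equation}
turns $\lf_\eps$, at main order, into\footnote{This is the hamiltonian system of $W$, as
stated in \cite[Remark 1]{JS}. The displayed system in \cite{JS} omits the factor $-2$,
which is forced by $\lf_\eps$; see \eqref{eq:V} below. Our references to \cite{JS} are to
its arXiv version.}
$$
\dot b_k=\nabla^\perp_{b_k}W(b)
=-2\sum_{l\ne k}\frac{(b_k-b_l)^\perp}{|b_k-b_l|^2}-\frac{r(b_k)}{r_0^2}\,e_z,
\leqno{\lf}
$$
where $W(b)=-\sum_{k\ne l}\log|b_k-b_l|-\frac1{2r_0^2}\sum_kr(b_k)^2$. Solutions of $\lf$
are global. Indeed $\frac d{ds}\sum|b_k|^2=-2r_0^{-2}\sum r(b_k)z(b_k)$, so they are
bounded on bounded intervals, and the conservation of $W$ then prevents collisions.

\subsection{Statement of the main results}

The first statement is Theorem 1 of \cite{JS}.

\begin{thm}\label{thm:asympt}
Let $b$ solve $\lf$ and let $a_\eps$ be given by \eqref{eq:ais}. Let $u_\eps$ be solutions
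of {\rm(GP)} such that, as $\eps\to0$,
$$
\|Ju^0_\eps-\mu_{a_\eps(0)}\|_\Omega=o(L^{-1})\ \text{ for all open }\Omega\Subset\H,
\qquad \Ew(u_\eps^0)\le H_\eps(a_\eps(0))+o(1).
$$
Then $\|Ju_\eps^s-\mu_{a_\eps(s)}\|_\Omega=o(L^{-1/2})$ for all $s\in\R$ and all open
$\Omega\Subset\H$.
\end{thm}

For the quantitative version, fix $K_0,r_0>0$ and $S_0\ge0$, and let $a$ be a solution of
$\lf_\eps$ such that, on $[0,S_0]$,
\begin{equation}\label{eq:scale}
K_0^{-1}\le\sqrt L\,|a_k-a_l|\le K_0\quad(k\ne l),\qquad \frac{r_0}2\le r(a_k)\le2r_0.
\end{equation}
With $\Omega_0=\{r>r_0/4\}$, a solution $u$ of (GP) has the initial localisation scale and
excess energy
$$
r_a^0=\|Ju^0-\mu_{a(0)}\|_{\Omega_0},\qquad \Sigma^0=\big[\Ew(u^0)-H_\eps(a(0))\big]^+.
$$

\begin{thm}\label{thm:main}
There are $\eps_0,\sigma_0,C_0>0$, depending only on $n,r_0,K_0,S_0$, such that if
$\eps\le\eps_0$ and $Lr_a^0+\Sigma^0\le\sigma_0$, then for all $s\in[0,S_0]$
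\begin{equation}\label{eq:main}
\|Ju^s-\mu_{a(s)}\|_{\Omega_0}\le C_0\Big(\frac{\Sigma^0+Lr_a^0}{\sqrt L}+\frac{\log L}L\Big).
\end{equation}
More precisely, there are cores $\xi^0\in\H^n$ with
$\|Ju^0-\mu_{\xi^0}\|_{\Omega_0}\le\eps^{1/2}$, whose excess
$\Sigma^0_\xi=[\Ew(u^0)-H_\eps(\xi^0)]^+$ is at most $\Sigma^0+C_0(Lr_a^0+L^{-1/2})$, and
\begin{equation}\label{eq:sharp}
\|Ju^s-\mu_{a(s)}\|_{\Omega_0}\le C_0\Big(r_a^0+\frac{\Sigma^0_\xi}{\sqrt L}+\frac{\log L}L\Big).
\end{equation}
\end{thm}

\begin{rem}
The bound in \cite[Theorem 2]{JS} appears as
$C_0(r_a0+\Sigma^0/\sqrt L+C_\delta L^{\delta-1})e^{C_0s}$, with a misprinted first term.
It is obtained there by integrating the inequality of \cite[Proposition 7]{JS}, whose
forcing term is $(\Sigma^0+Lr_a^0)/\sqrt L+C_\delta L^{\delta-1}$. Thus \eqref{eq:main} is
the estimate established in \cite{JS}, with $C_\delta L^{\delta-1}$ improved to
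$L^{-1}\log L$. The factor $e^{C_0s}$ is absorbed in $C_0$.

If the misprint is read as $r_a^0$, one gets \eqref{eq:sharp} with $\Sigma^0$ in place of
$\Sigma_\xi^0$. This follows from Theorem \ref{thm:main} when
$Lr_a^0=O(\Sigma^0+L^{-1/2})$. We do not prove it for all data, and the argument of
\cite{JS} does not give it either. It would be a statement of a different kind: moving
$a(0)$ outwards by $O(\Sigma^0/L)$ makes $\Sigma^0$ vanish, so it would say that a small
excess of order one has no effect at the scale $L^{-1/2}$.
\end{rem}

\section{Strategy for the proofs}

As in the planar theory of Colliander and Jerrard \cite{CJ} and Lin and Xin \cite{LX}, we
read the motion from the evolution of $Ju$, and we control the divergence of $j(u)$ by the
continuity equation. Test functions that travel with the expected vortices were used in
\cite{JeSp2}. From \cite{JS} we keep the scheme of the localisation argument, the
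truncation of the stream function, and the important observation that the momentum improves
the bound on the excess energy.

The new ingredient is the test function of Section \ref{sec:test}. With it we need no
reference field inside the cores, no a priori bound on their speed, and no discrete time
scheme; these occupy Propositions 2, 3, 6 and 7 of \cite{JS}. It also lets us replace the
field of the rings by that of planar point vortices when computing the velocity. No result
of \cite{JS} is used. Besides well-posedness, we import only the asymptotics of $F$
(Appendix \ref{app:A}) and four static planar estimates on which \cite{JS} also relies
(Appendix \ref{app:B}).

\subsection{Conventions}

Fix $K\ge1$. We call $a\in\H^n$ a \emph{$K$-cluster} if
$$
K^{-1}\le r(a_k)\le K,\qquad|z(a_k)|\le K,\qquad K^{-1}\le\sqrt L\,|a_k-a_l|\le K\quad(k\ne l).
$$
Constants $C$ and $O(\cdot)$ depend only on $n,K,S_0$, and $\eps$ is always small in terms
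of these. In particular, positive powers of $\eps$ absorb all powers of $L$. We use three
lengths,
$$
\rho=L^{-2}\quad\ll\quad d=\frac1{8K\sqrt L}\quad\ll\quad\tau=L^{-1/4},
$$
and a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
We set $|\xi-a|=\sum_k|\xi_k-a_k|$ and
\begin{gather*}
\Omega_\eps=\{r>\tau\},\qquad U_a=\bigcup_kB(a_k,2d),\qquad\A_k=\{d\le|x-a_k|\le2d\},\\
\chi_k(x)=\chi\Big(\frac{|x-a_k|}d\Big),\qquad v_a(x)=\sum_l\frac{(x-a_l)^\perp}{|x-a_l|^2}.
\end{gather*}
Moving each point of a $K$-cluster by at most $d$ gives a $2K$-cluster. On $2K$-clusters,
by Appendix \ref{app:A},
\begin{align}
H_\eps(a)&=\pi L\sum_kr(a_k)+O(\log L),\label{eq:H}\\
\nabla_{a_k}H_\eps(a)&=\pi L\,e_r-2\pi r(a_k)\sum_{l\ne k}\frac{a_k-a_l}{|a_k-a_l|^2}
+O(\log L).\label{eq:dH}
\end{align}
Hence the right-hand side of $\lf_\eps$ equals
\begin{equation}\label{eq:V}
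V_k(a)+O\Big(\frac{\log L}L\Big),\qquad\text{where}\quad
V_k(a):=\frac{e_z}{r(a_k)}-\frac2L\sum_{l\ne k}\frac{(a_k-a_l)^\perp}{|a_k-a_l|^2}.
\end{equation}

\subsection{Localisation, excess energy and momentum}

The first proposition collects all that we need to know about a map at a fixed time. The
momentum is truncated as in \cite{JS}:
$$
P_\eps(u):=\int_\H r^2\chi(|x|/L^2)\,Ju.
$$

\begin{prop}\label{prop:static}
Let $a$ be a $K$-cluster and let $u\in H^1_{\rm loc}(\H,\C)$ satisfy
\begin{equation}\label{eq:hyp}
\Ew(u)\le H_\eps(a)+\sqrt L,\qquad\eta:=\|Ju-\mu_a\|_{U_a}\le d/8.
\end{equation}
Then there is $\xi\in\H^n$ such that
\begin{equation}\label{eq:loc}
|\xi_k-a_k|\le\eta+\eps^{1/2}\le d/4,\qquad\|Ju-\mu_\xi\|_{\Omega_\eps}\le\eps^{1/2}.
\end{equation}
Moreover, with $\H_\xi=\H\setminus\bigcup_kB(\xi_k,\rho)$ and
$D:=[\Ew(u)-H_\eps(\xi)]^++L^{-1/2}$,
\begin{align}
\Ew(u,\H_\xi)+\Big|\frac12\int_{B(\xi_k,\rho)}|\nabla u|^2-\pi L\Big|
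&\le C(\log L+D),\label{eq:core}\\
\int_{\A_k}|\nabla u-iv_au|^2&\le C\big(D+\sqrt L\,|\xi-a|\big),\label{eq:ann}\\
|P_\eps(u)-P(\xi)|&\le CL^{-5/4}D.\label{eq:mom}
\end{align}
\end{prop}

By \eqref{eq:H}, assumption \eqref{eq:hyp} implies the following bounds, which we use freely:
\begin{equation}\label{eq:crude}
\int_\H r|\nabla u|^2\le CL,\qquad\int_\H r(1-|u|^2)^2\le C\eps^2L.
\end{equation}

\subsection{Time evolution of the Jacobian}

Let $T_{\alpha\beta}=(\partial_\alpha u,\partial_\beta u)$ for $\alpha,\beta\in\{r,z\}$.
Smooth solutions of (GP) satisfy $r\partial_t|u|^2=2\dv(rj(u))$ and
$\partial_tj(u)=\frac2r\dv(rT)-\nabla p$ for some scalar $p$. Since
$\int\varphi Ju=-\frac12\int\nabla^\perp\varphi\cdot j(u)$, we get for
$g,\varphi\in C_c^\infty(\H)$
\begin{align}
\frac d{dt}\int rg\,(|u|^2-1)&=-2\int r\,j(u)\cdot\nabla g,\label{eq:cont}\\
\frac d{dt}\int\varphi\,Ju&=\F(u,\varphi):=\int Q(u,\varphi),\label{eq:jac}
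\end{align}
where
\begin{equation}\label{eq:Q}
\begin{split}
Q(u,\varphi)&=r\,T:\nabla\Big(\frac{\nabla^\perp\varphi}r\Big)\\
&=(T_{zz}-T_{rr})\varphi_{rz}+T_{rz}(\varphi_{rr}-\varphi_{zz})
+\frac{T_{rr}\varphi_z-T_{rz}\varphi_r}r.
\end{split}
\end{equation}
These classical identities extend to finite energy solutions by approximation. Identity
\eqref{eq:jac} also holds for $\varphi=r^2\chi(|x|/L^2)$, because $r^{-1}\nabla^\perp\varphi$
is then a smooth, compactly supported, divergence free field on $\R^3$. The gradient of this
field is $O(L^{-2})$. Under \eqref{eq:crude} we therefore have, in the time variable $s$,
\begin{equation}\label{eq:dP}
\Big|\frac d{ds}P_\eps(u^s)\Big|\le CL^{-2}.
\end{equation}

\subsection{The choice of the test function}\label{sec:test}

Suppose that $\varphi$ is affine near a core, as in \cite{JS}. To evaluate the last term of
\eqref{eq:Q} one must then know the integrals of $T_{rr}$ and $T_{rz}$ over the core up to
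$o(\sqrt L)$, since $\sqrt L$ is the size of the interaction between rings. The energy
determines the trace of $T$ very precisely, but static equipartition estimates \cite{KS}
control its trace-free part only up to $O(\sqrt L)$. We therefore bend $\varphi$ so that
its Hessian cancels the trace-free part. We use the $\R^2$-valued function
\begin{equation}\label{eq:phi}
\varphi_{k,a}(x):=\chi_k(x)\,(x-a_k)\,\frac{r+r(a_k)}{2r(a_k)}.
\end{equation}

\begin{lem}\label{lem:key}
For $e\in\{e_r,e_z\}$ we have, pointwise in $B(a_k,d)$,
$$
Q(u,e\cdot\varphi_{k,a})=\Big(\frac{e\cdot e_z}{2r(a_k)}+O(|x-a_k|)\Big)|\nabla u|^2.
$$
\end{lem}

\begin{proof}
Write $a_k=(r_k,z_k)$. The two components of $\varphi_{k,a}$ are $(r^2-r_k^2)/(2r_k)$ and
$(z-z_k)(r+r_k)/(2r_k)$. By \eqref{eq:Q}, the first gives $Q=0$ and the second gives
\[
Q=\frac{T_{rr}}{2r}+\frac{T_{zz}}{2r_k}-\frac{(z-z_k)T_{rz}}{2rr_k}.\qedhere
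\]
\end{proof}

This is close in spirit to Lamb's method, used by Saffman \cite{Sa}, of deducing the speed
of a classical ring from its energy and a moment of its vorticity. The lemma leads to the
motion law, up to a term which \eqref{eq:cont} turns into a negligible time derivative.

\begin{prop}\label{prop:force}
Fix $k$ and $e\in\{e_r,e_z\}$. To each $K$-cluster $a$ one can associate
$g_a\in C_c^\infty(\H)$, supported in $\{|x-a_k|\le\frac1{2K}\}$ and depending smoothly on $a$,
with $|g_a|+|\nabla_ag_a|\le CL$, such that for all $u,\xi,D$ as in Proposition
\ref{prop:static}
$$
\F(u,e\cdot\varphi_{k,a})=\pi L\,e\cdot V_k(a)+\int r\,j(u)\cdot\nabla g_a
+O\big(\log L+L|\xi-a|+\sqrt L\,D\big).
$$
\end{prop}

\subsection{Control of the discrepancy}

Both theorems are special cases of one statement about approximate solutions of $\dot a=V(a)$.

\begin{prop}\label{prop:gronwall}
Let $a$ be a $C^1$ path of $K$-clusters on $[0,S_0]$ with
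\begin{equation}\label{eq:approx}
|\dot a_k-V_k(a)|\le K\,\frac{\log L}L,\qquad k=1,\dots,n.
\end{equation}
Let $u$ solve {\rm(GP)}, and set $\eta^0=\|Ju^0-\mu_{a(0)}\|_{U_{a(0)}}$ and
$\Sigma^0=[\Ew(u^0)-H_\eps(a(0))]^+$. There is $\sigma_0=\sigma_0(n,K,S_0)\in(0,1]$ such that
the following holds if $L\eta^0+\Sigma^0\le\sigma_0$. Proposition \ref{prop:static} applies to
$u^0$ and $a(0)$, the resulting quantity $D^0$ satisfies
\begin{equation}\label{eq:D0}
D^0\le\Sigma^0+C(L\eta^0+L^{-1/2}),
\end{equation}
and for all $s\in[0,S_0]$
$$
\|Ju^s-\mu_{a(s)}\|_{\Omega_\eps}\le C\Big(\eta^0+\frac{D^0}{\sqrt L}+\frac{\log L}L\Big).
$$
\end{prop}

\section{Proofs}

\noindent{\bf Proof of Proposition \ref{prop:static}.}

\step{Step 1: the points $\xi_k$.}
Theorem \ref{thm:lower} gives $\E(u,B(a_k,d))\ge\pi L-C\log L$. The weight $r$ varies by $O(d)$
on this ball, so $\Ew(u,B(a_k,d))\ge\pi r(a_k)L-C\sqrt L$. By \eqref{eq:H} and \eqref{eq:hyp},
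these $n$ lower bounds account for all of the energy up to $C\sqrt L$. Hence
$$
\E(u,B(a_k,2d))\le\pi\log\frac{2d}\eps+C\sqrt L,\qquad
\E\Big(u,\Omega_\eps\setminus\bigcup_kB(a_k,d)\Big)\le\frac{C\sqrt L}\tau=CL^{3/4}.
$$
Theorem \ref{thm:one} now provides $\xi_k\in B(a_k,d)$, and Theorem \ref{thm:none} applies on
bounded parts of the exterior region. Since $\eps e^{CL^{3/4}}\le\eps^{2/3}$, they give
$$
\|Ju-\pi\delta_{\xi_k}\|_{B(a_k,2d)}\le\eps^{2/3},\qquad
\|Ju\|_{\Omega_\eps\setminus\bigcup_k\bar B(a_k,d)}\le\eps^{2/3}.
$$
Testing with $(2d-|x-a_k|)^+$ yields $\pi|\xi_k-a_k|\le\eta+\eps^{2/3}$. A test function
$\varphi$ for $\|\cdot\|_{\Omega_\eps}$ satisfies $|\varphi|\le r$, so the pieces
$\chi_k\varphi$ and $(1-\sum\chi_k)\varphi$ have Lipschitz constants at most $C/d$. Therefore
$\|Ju-\mu_\xi\|_{\Omega_\eps}\le C\eps^{2/3}/d$, and \eqref{eq:loc} follows.

\step{Step 2: the cores.}
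Let $B_k=B(\xi_k,\rho)$. By \eqref{eq:loc} and Theorem \ref{thm:lower},
$\E(u,B_k)\ge\pi\log(\rho/\eps)+\gamma-\eps^{1/3}$. Since $\rho L=L^{-1}$, this implies
\begin{equation}\label{eq:in}
\Ew(u,B_k)\ge r(\xi_k)\Big(\pi\log\frac\rho\eps+\gamma\Big)-\frac CL.
\end{equation}
By \eqref{eq:H}, these bounds account for all of the energy up to $C\log L+D$. Hence
$$
\Ew(u,\H_\xi)\le C(\log L+D),\qquad\E(u,B_k)\le\pi L+C(\log L+D).
$$
To isolate the gradient term we vary $\eps$, as in \cite{dPF}. Theorem \ref{thm:lower} with
$2\eps$ in place of $\eps$ gives $\mathcal E_{2\eps}(u,B_k)\ge\pi L-C\log L$, and
$$
\E(u,B_k)\ \ge\ \frac12\int_{B_k}|\nabla u|^2=\frac43\mathcal E_{2\eps}(u,B_k)-\frac13\E(u,B_k).
$$
This proves \eqref{eq:core}.

\step{Step 3: away from the cores.}
Let $\Psi=\sum_lG(\cdot,\xi_l)$. By \eqref{eq:near} and \eqref{eq:dnear}, for
$0<|x-\xi_k|\le2\rho$,
$$
\Psi(x)=r(\xi_k)\Big(\log\frac{8r(\xi_k)}{|x-\xi_k|}-2\Big)+\sum_{l\ne k}G(\xi_k,\xi_l)+O(L^{-1}).
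$$
Set $m_k=\inf_{B_k}\Psi$. Then $\Psi<m_k$ on $\partial B(\xi_k,2\rho)$, and
\begin{equation}\label{eq:mk}
\pi\sum_km_k+\sum_kr(\xi_k)\Big(\pi\log\frac\rho\eps+\gamma\Big)=H_\eps(\xi)+O(L^{-1}).
\end{equation}
Let $\tilde\Psi$ equal $\min(\Psi,m_k)$ on each $B(\xi_k,2\rho)$ and $\Psi$ elsewhere, and define
$$
\zeta=\Big(1-\chi\Big(\frac r{2\tau}\Big)\Big)\chi\Big(\frac{|x|}L\Big),\qquad
\Phi=\zeta\tilde\Psi,\qquad w=-\frac1r\nabla^\perp\Phi.
$$
The function $\Phi$ is Lipschitz, has compact support in $\Omega_\eps$, and equals $m_k$ on $B_k$.
We have $|\nabla\Phi|+|w|\le C/\rho$, and $w$ vanishes on each $B_k$ and on $\{r\le2\tau\}$.

Almost everywhere on $\{\zeta=1\}$ we have $|\nabla\Phi|^2=\nabla\Psi\cdot\nabla\Phi$. On
$\{\zeta\ne1\}\subset\{r<4\tau\}\cup\{|x|>L\}$, estimate \eqref{eq:far} and the bound
$|\nabla\zeta|\le C/r$ give $|\nabla\Phi|+|\nabla\Psi|\le Cr(1+|x|)^{-3}$. As
$-\dv(r^{-1}\nabla\Psi)=2\mu_\xi$, it follows that
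$$
\int r|w|^2=\int\frac{\nabla\Psi\cdot\nabla\Phi}r+O(\tau^2+L^{-3})=2\pi\sum_km_k+O(L^{-1/2}).
$$
By \eqref{eq:loc} we also have
$$
\int r\,w\cdot j(u)=2\int\Phi\,Ju=2\pi\sum_km_k+O(\eps^{1/2}/\rho).
$$
Now integrate over $\H_\xi$, with weight $r$, the identity
$$
\tfrac12|\nabla u|^2=\tfrac12|\nabla u-iwu|^2+w\cdot j(u)-\tfrac12|w|^2+\tfrac12|w|^2(1-|u|^2),
$$
which is familiar from modulated energy arguments \cite{Se}. The last term contributes
$O(\eps L^3)$ by \eqref{eq:crude}, so
$$
\Ew(u,\H_\xi)=\int_{\H_\xi}r\Big[\frac{|\nabla u-iwu|^2}2+\frac{(1-|u|^2)^2}{4\eps^2}\Big]
+\pi\sum_km_k+O(L^{-1/2}).
$$
Adding \eqref{eq:in} and using \eqref{eq:mk}, we find that the integral on the right is at most
$CD$. In particular,
\begin{equation}\label{eq:axis}
\Ew(u,\{r\le2\tau\})+\int_{\A_k}|\nabla u-iwu|^2\le CD.
\end{equation}
On $\A_k$ we have $\Phi=\Psi$, so \eqref{eq:dnear} gives
$w=v_\xi+O(\log L)=v_a+O(\log L+L|\xi-a|)$. Since $\int_{\A_k}|u|^2\le C/L$ by
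\eqref{eq:crude},
$$
\int_{\A_k}|w-v_a|^2|u|^2\le C\Big(\frac{\log^2L}L+L|\xi-a|^2\Big)
\le C\big(D+\sqrt L\,|\xi-a|\big).
$$
This proves \eqref{eq:ann}.

\step{Step 4: the momentum.}
Let $\beta=\chi(r/\tau)\chi(|x|/L^2)$. By \eqref{eq:loc},
$$
P_\eps(u)=P(\xi)+\int_\H r^2\beta\,Ju+O(\eps^{1/2}L^2).
$$
View $u$ and $\beta$ as functions of the cartesian coordinates $(x_1,x_2,z)$, and let $u_{x_2}$
be the restriction of $u$ to the plane on which $x_2$ is fixed. Its Jacobian in $(x_1,z)$ is
$(x_1/r)Ju$, whence
$$
\pi\int_\H r^2\beta\,Ju=\int_{-2\tau}^{2\tau}\Big(\int_{\R^2}x_1\beta\,Ju_{x_2}\,dx_1dz\Big)dx_2.
$$
On each plane, $x_1\beta$ is bounded by $2\tau$, has Lipschitz norm $O(1)$, and is supported in a
subset of $\{r\le2\tau\}$ of area $O(L^2)$. We apply Theorem \ref{thm:jac} on almost every plane,
integrate in $x_2$, and use \eqref{eq:axis}:
$$
\Big|\int_\H r^2\beta\,Ju\Big|\le C\,\frac{\tau D}L+C\eps^{1/24}L^2(1+D).
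$$
Since $D\ge L^{-1/2}$, estimate \eqref{eq:mom} follows.\qed

\bigskip
\noindent{\bf Proof of Proposition \ref{prop:force}.}
Write $\varphi=e\cdot\varphi_{k,a}$, $v=v_a$, $j=j(u)$, and
$\mathcal R=\log L+L|\xi-a|+\sqrt L\,D$. The integrand $Q(u,\varphi)$ is supported in
$B(a_k,d)\cup\A_k$.

\step{Step 1: self-induction.}
On $B(\xi_k,\rho)$ we have $|x-a_k|\le|\xi-a|+\rho$, and the rest of $B(a_k,d)$ lies in $\H_\xi$.
Lemma \ref{lem:key}, \eqref{eq:core} and \eqref{eq:crude} therefore give
\begin{equation}\label{eq:self}
\int_{B(a_k,d)}Q(u,\varphi)=\pi L\,\frac{e\cdot e_z}{r(a_k)}+O(\mathcal R).
\end{equation}

\step{Step 2: interaction.}
Let $\varphi^\flat=\chi_k\,e\cdot(x-a_k)$ and $X=\nabla^\perp\varphi^\flat$, and let $M$ be the
symmetric part of $\nabla X$. Then $M$ is supported in $\A_k$ and $|M|\le C\sqrt L$. Both
$\nabla\varphi$ and $\nabla^2(\varphi-\varphi^\flat)$ are $O(1)$, so \eqref{eq:Q} and
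\eqref{eq:core} give
$$
\int_{\A_k}Q(u,\varphi)=\int M:T+O(\mathcal R).
$$
Let $\tilde T$ be defined like $T$, with $\nabla u-ivu$ in place of $\nabla u$. Then
$$
T=v\otimes v+(j-v)\otimes v+v\otimes(j-v)+\tilde T+(1-|u|^2)\,v\otimes v.
$$
By \eqref{eq:ann} and \eqref{eq:crude}, the last two terms contribute $O(\mathcal R)$. Hence, with
$Y:=2Mv$,
\begin{equation}\label{eq:split}
\int_{\A_k}Q(u,\varphi)=\int M:v\otimes v+\int Y\cdot(j-v)+O(\mathcal R).
\end{equation}

The first integral is the classical Kirchhoff term. The tensor
$\Theta=v\otimes v-\frac12|v|^2I$ is divergence free away from the points $a_l$. Also
$\dv X=0$, and $X=e^\perp$ on $B(a_k,d)$. So for $0<\lambda\le d$, with $\nu$ the outer normal,
$$
\int M:v\otimes v=\int_{\A_k}\Theta:\nabla X=-\int_{\partial B(a_k,\lambda)}\Theta\nu\cdot e^\perp.
$$
On this circle $v=\nu^\perp/\lambda+\tilde v$, where $\tilde v$ is the field of the other points.
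Thus $\Theta\nu=\tilde v^\perp/\lambda-\nu/(2\lambda^2)$, up to terms which stay bounded as
$\lambda\to0$. In the limit,
\begin{equation}\label{eq:kirch}
\int M:v\otimes v=-2\pi\,e\cdot\tilde v(a_k)
=-2\pi\,e\cdot\sum_{l\ne k}\frac{(a_k-a_l)^\perp}{|a_k-a_l|^2}.
\end{equation}
The main terms of \eqref{eq:self} and \eqref{eq:kirch} add up to $\pi L\,e\cdot V_k(a)$.

\step{Step 3: the linear term.}
The field $Y$ is smooth, depends on $a$ but not on $u$, and is supported in $\A_k$. It satisfies
$|Y|\le CL$ and $|\nabla_xY|+|\nabla_aY|\le CL^{3/2}$. With $\Gamma=\frac1{2\pi}\log|\cdot|$ we have
$$
Y=\nabla f+\nabla^\perp h,\qquad f=\Gamma*\dv Y,\qquad h=\Gamma*\curl Y.
$$
Move one derivative onto $\Gamma$ and use $\int_{\A_k}|x-y|^{-1}dy\le Cd^2/(d+|x-a_k|)$. This gives
$$
|f|+|h|\le\frac C{d+|x-a_k|},\qquad|\nabla h|+|\nabla_af|\le CL.
$$
Let $\theta=\chi(4K|x-a_k|)$, which equals $1$ on $U_a$, and define $g_a:=\theta f/r$. This
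function has the required properties, and
$$
Y=\theta Y=r\nabla g_a+\nabla^\perp(\theta h)+Z,\qquad
Z=g_ae_r-f\nabla\theta-h\nabla^\perp\theta.
$$
By \eqref{eq:loc} and the bound on $\nabla h$,
$$
\int\nabla^\perp(\theta h)\cdot j=-2\int\theta h\,Ju=-2\pi\sum_lh(a_l)+O(\mathcal R)
=\int Y\cdot v+O(\mathcal R),
$$
where the last equality holds because $v=2\pi\sum_l\nabla^\perp\Gamma(\cdot-a_l)$.

Finally, $Z$ is supported where $r\ge\frac1{2K}$, with $\|Z\|_{L^2}^2\le C\log L$ and
$\|Z\|_\infty\le C\sqrt L$. We use $|j|\le(1+|1-|u|^2|)|\nabla u|$ and the Cauchy-Schwarz
inequality, with \eqref{eq:core} on $\H_\xi$ and \eqref{eq:crude} for the cores and for the term
containing $1-|u|^2$:
$$
\int|Z||j|\le C\sqrt{\log L}\,\sqrt{\log L+D}+C\rho L+C\eps L^{3/2}\le C\mathcal R.
$$
Thus $\int Y\cdot(j-v)=\int r\,j\cdot\nabla g_a+O(\mathcal R)$. Together with \eqref{eq:self},
\eqref{eq:split} and \eqref{eq:kirch}, this proves the proposition.\qed

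\bigskip
\noindent{\bf Proof of Proposition \ref{prop:gronwall}.}

\step{Step 1: the path.}
By \eqref{eq:approx}, $|\dot a|\le C$ and $|\frac d{ds}r(a_k)|\le CL^{-1/2}$. Hence
$|r(a_k(s))-r_*|\le CL^{-1/2}$ on $[0,S_0]$, where $r_*=r(a_1(0))$. Set
$$
\G=H_\eps-\frac L{2r_*}P.
$$
By \eqref{eq:dH}, at all configurations whose points are within $d$ of those of $a(s)$,
\begin{equation}\label{eq:grad}
|\nabla H_\eps|\le CL,\qquad|\nabla\G|\le C\sqrt L.
\end{equation}
Both $H_\eps$ and $\G$ are first integrals of $\lf_\eps$. By \eqref{eq:V} and \eqref{eq:approx},
$a$ solves that system up to $O(L^{-1}\log L)$. Therefore
\begin{equation}\label{eq:drift}
|H_\eps(a(s))-H_\eps(a(0))|\le C\log L,\qquad|\G(a(s))-\G(a(0))|\le C\,\frac{\log L}{\sqrt L}.
\end{equation}
As $\Ew$ is conserved, the energy condition in \eqref{eq:hyp} holds for $u^s$ and $a(s)$ on all of
$[0,S_0]$.

Since $\eta^0\le1/L$, Proposition \ref{prop:static} applies at $s=0$ and gives $\xi^0$ and $D^0$.
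Estimate \eqref{eq:D0} follows from \eqref{eq:loc} and \eqref{eq:grad}. Define
$$
\eta(s)=\|Ju^s-\mu_{a(s)}\|_{\Omega_\eps},\qquad
\kappa=\sqrt L\,\eta^0+D^0+\frac{\log L}{\sqrt L}.
$$
We must show that $\eta(s)\le C\kappa/\sqrt L$. The function $\eta$ is continuous, because
$s\mapsto rJu^s$ is continuous in $L^1(\H)$. By \eqref{eq:loc},
$$
\eta(0)+|\xi^0-a(0)|\le C(\eta^0+\eps^{1/2}).
$$
This is at most $C\kappa/\sqrt L$, and it is also smaller than $d/8$. Let $[0,S]\subset[0,S_0]$ be
the maximal interval on which $\eta\le d/8$. For each $s\in(0,S]$, Proposition \ref{prop:static}
gives $\xi^s$ and $D^s$, with $|\xi^s-a(s)|\le C(\eta(s)+\eps^{1/2})$. We need no regularity of
these in $s$.

\step{Step 2: the excess.}
This is the argument of \cite[Proposition 5]{JS}. Conservation of energy gives
$$
D^s\le D^0+|\G(\xi^s)-\G(\xi^0)|+CL\,|P(\xi^s)-P(\xi^0)|.
$$
By \eqref{eq:grad} and \eqref{eq:drift}, the second term is at most $C(\kappa+\sqrt L\,\eta(s))$.
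By \eqref{eq:mom} and \eqref{eq:dP}, the third is at most $CL^{-1/4}(D^s+D^0)+C/L$. Absorbing
$CL^{-1/4}D^s$ in the left-hand side, we obtain
\begin{equation}\label{eq:Ds}
D^s\le C\big(\kappa+\sqrt L\,\eta(s)\big).
\end{equation}

\step{Step 3: the positions.}
Let
$$
y_k(s)=\frac1\pi\int\varphi_{k,a(s)}\,Ju^s\in\R^2.
$$
Since $|\nabla\varphi_{k,a}|\le C$ and $\varphi_{k,a}$ vanishes at every $a_l$, we have
$|y_k(0)|\le C\eta(0)$. By \eqref{eq:loc}, $y_k=\varphi_{k,a}(\xi_k)+O(\eps^{1/2})$, and
$|\varphi_{k,a}(\xi_k)|\ge\frac12|\xi_k-a_k|$ by \eqref{eq:phi}. Hence on $[0,S]$
\begin{equation}\label{eq:etay}
\eta(s)\le\pi|\xi^s-a(s)|+\eps^{1/2}\le C\sum_k|y_k(s)|+C\eps^{1/2}.
\end{equation}
The function $\partial_s\varphi_{k,a(s)}$ has Lipschitz constant $O(\sqrt L)$, and it equals
$-\dot a_k+O(|x-a_k|)$ on $B(a_k,d)$. So, by \eqref{eq:loc},
$$
\frac1\pi\int\partial_s\varphi_{k,a(s)}\,Ju^s=-\dot a_k+O\big(\eta(s)+\eps^{1/3}\big).
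$$
We combine this with \eqref{eq:jac}, Proposition \ref{prop:force}, \eqref{eq:approx} and
\eqref{eq:Ds}. For $e\in\{e_r,e_z\}$ the result is
$$
e\cdot\dot y_k=\frac1{\pi L}\int r\,j(u^s)\cdot\nabla g_{a(s)}
+O\Big(\eta(s)+\frac\kappa{\sqrt L}\Big).
$$
By \eqref{eq:cont},
$$
\frac2L\int r\,j(u^s)\cdot\nabla g_{a(s)}
=\frac d{ds}\int r\,g_{a(s)}(1-|u^s|^2)-\int r\,\partial_sg_{a(s)}\,(1-|u^s|^2),
$$
and both integrals on the right are $O(\eps L^{3/2})$ by \eqref{eq:crude}. Integrating in $s$ and
using \eqref{eq:etay}, we arrive at
$$
\eta(s)\le\frac{C\kappa}{\sqrt L}+C\int_0^s\eta,\qquad s\in[0,S].
$$
Gronwall's lemma gives $\eta\le C\kappa/\sqrt L$ on $[0,S]$. By \eqref{eq:D0},
$\kappa\le C(\sigma_0+L^{-1/2}\log L)$. For small $\sigma_0$ and $\eps$ we thus have
$\eta(S)<d/8$, so that $S=S_0$.\qed

\bigskip
\noindent{\bf Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:asympt}.}
For Theorem \ref{thm:main}, translate in $z$ so that $z(a_1(0))=0$. Expansion \eqref{eq:V} is
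invariant under such translations, so under \eqref{eq:scale} it holds with a constant depending
only on $n,r_0,K_0$. In particular $\dot a$ is bounded. Hence $a$ is a path of $K$-clusters
satisfying \eqref{eq:approx}, for some $K=K(n,r_0,K_0,S_0)$. Since
$U_{a(0)}\subset\Omega_0\subset\Omega_\eps$, we have $\eta^0\le r_a^0$, and Proposition
\ref{prop:gronwall} gives \eqref{eq:sharp} together with the bound on $\Sigma_\xi^0$. These imply
\eqref{eq:main}.

For Theorem \ref{thm:asympt}, fix $S_0>0$. On $[0,S_0]$ the points $b_k$ stay bounded and apart
from each other. Expanding $1/r(a_{k,\eps})$ shows that $\dot a_{k,\eps}=V_k(a_\eps)+O(L^{-1})$.
Proposition \ref{prop:gronwall} therefore applies to $a_\eps$, with $K$ independent of $\eps$.
The hypotheses give $\eta^0=o(L^{-1})$ and $\Sigma^0=o(1)$, so $D^0=o(1)$ by \eqref{eq:D0}. Thus
$\|Ju_\eps^s-\mu_{a_\eps(s)}\|_{\Omega_\eps}=o(L^{-1/2})$ uniformly on $[0,S_0]$, and $\Omega_\eps$
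contains any given $\Omega\Subset\H$ for small $\eps$. Negative times follow from the symmetry
$u\mapsto\bar u(r,-z,-t)$ of (GP), which corresponds to the symmetry $(z,s)\mapsto(-z,-s)$ of
$\lf$.\qed

\numberwithin{thm}{section}
\numberwithin{equation}{section}
\appendix

\section{Stream function of a circular filament}\label{app:A}

The kernel \eqref{eq:G} is symmetric and solves $-\dv(r^{-1}\nabla G(\cdot,a))=2\pi\delta_a$ in
$\H$. By \cite[Lemma 2.1]{GS},
$$
F(q)=\log\frac8{\sqrt q}-2+O\Big(q\log\frac1q\Big),\qquad
qF'(q)=-\frac12+O\Big(q\log\frac1q\Big)\qquad\text{as }q\to0,
$$
and $|F(q)|+|qF'(q)|=O(q^{-3/2})$ as $q\to\infty$. With $q=|x-a|^2/(r\,r(a))$ we have
$$
\nabla_xG(x,a)=\sqrt{r\,r(a)}\,\Big[\frac{F(q)}{2r}\,e_r
+qF'(q)\Big(\frac{2(x-a)}{|x-a|^2}-\frac{e_r}r\Big)\Big].
$$
Let $a$ be a point of a $2K$-cluster and let $\ell=|x-a|$. For $0<\ell\le\frac1{4K}$ these
formulas give
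\begin{align}
G(x,a)&=r(a)\Big(\log\frac{8r(a)}\ell-2\Big)+O(\ell\,|\log\ell|),\label{eq:near}\\
\nabla_xG(x,a)&=-r(a)\,\frac{x-a}{|x-a|^2}+O(|\log\ell|).\label{eq:dnear}
\end{align}
For $\ell\ge\frac1{4K}$ we have $\ell\ge(1+|x|)/C$ and $q\ge1/C$, so
\begin{equation}\label{eq:far}
|G(x,a)|+r|\nabla_xG(x,a)|\le\frac{Cr^2}{(1+|x|)^3}.
\end{equation}
Estimate \eqref{eq:H} follows from \eqref{eq:near}. Estimate \eqref{eq:dH} follows from
\eqref{eq:dnear}, since by symmetry
$\nabla_{a_k}H_\eps=(\pi L+O(1))e_r+2\pi\sum_{l\ne k}\nabla_xG(a_k,a_l)$.

\section{Planar estimates for the Jacobian}\label{app:B}

The following results of Jerrard and Spirn and of Jerrard and Soner concern a single map on a
planar domain. We take them in the form in which they are quoted in \cite[Appendix B]{JS}. Here
$C$ is an absolute constant, $0<\eps<\min(1,R)$, $B_R$ is the disk of radius $R$ centred at $0$,
and
$$
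\gamma=\lim_{\eps\to0}\Big(\min\{\E(u,B_1):u(x)=x\text{ on }\partial B_1\}-\pi L\Big).
$$

\begin{thm}[{\cite[Theorem 1.3]{JeSp}}]\label{thm:lower}
If $u\in H^1(B_R,\C)$ and $\|Ju-\pi\delta_0\|_{B_R}<R/4$, then
$$
\E(u,B_R)\ge\pi\log\frac R\eps+\gamma
-\frac CR\Big(\eps\sqrt{\log(R/\eps)}+\|Ju-\pi\delta_0\|_{B_R}\Big).
$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.2$'$]{JeSp}; see also \cite{JeSp2}}]\label{thm:one}
Under the same assumptions, let $\Xi=\E(u,B_R)-\pi\log(R/\eps)$. Then there is $\xi\in B_{R/2}$
such that
$$
\|Ju-\pi\delta_\xi\|_{B_R}\le C\eps\,(C+\Xi)\Big[(C+\Xi)e^{\Xi/\pi}+\sqrt{\log(R/\eps)}\Big].
$$
\end{thm}

\begin{thm}[{from \cite[Theorem 1.1]{JeSp}}]\label{thm:none}
If $\Omega$ is a bounded domain, $u\in H^1(\Omega,\C)$ and $\E(u,\Omega)<\pi L$, then
$$
\|Ju\|_\Omega\le C\eps\,\E(u,\Omega)\,e^{\E(u,\Omega)/\pi}.
$$
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{JeSo} with $\lambda=2$}]\label{thm:jac}
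Let $\Omega$ be a bounded domain, $u\in H^1(\Omega,\C)$ and $\varphi\in C_c^{0,1}(\Omega)$, and set
$N=\E(u,\spt\varphi)/L$. Then
$$
\Big|\int\varphi\,Ju\Big|\le2N\|\varphi\|_\infty
+C\eps^{1/24}(1+N)(1+|\spt\varphi|)\,\|\varphi\|_{C^{0,1}}.
$$
\end{thm}

\begin{thebibliography}{99}

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, {\it Ginzburg-Landau vortices},
Birkh\"auser, Boston, 1994.

\bibitem{BCM} P. Butt\`a, G. Cavallaro and C. Marchioro, {\it Leapfrogging vortex rings as
scaling limit of Euler equations}, arXiv:2310.00732.

\bibitem{CJ} J. E. Colliander and R. L. Jerrard, {\it Vortex dynamics for the
Ginzburg-Landau-Schr\"odinger equation}, Internat. Math. Res. Notices (1998), 333--358.

\bibitem{DPMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, {\it Leapfrogging vortex rings for
the 3-dimensional incompressible Euler equations}, arXiv:2207.03263.

\bibitem{dPF} M. del Pino and P. Felmer, {\it On the basic concentration estimate for the
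Ginzburg-Landau equation}, Differential Integral Equations {\bf 11} (1998), 771--779.

\bibitem{PJMW} M. del Pino, R. Juneman, M. Musso and J. Wei, {\it On the vortex filament
conjecture for the Gross-Pitaevskii equation}, arXiv:2609.13078.

\bibitem{GS} Th. Gallay and V. \v Sver\'ak, {\it Remarks on the Cauchy problem for the
axisymmetric Navier-Stokes equations}, Confluentes Math. {\bf 7} (2015), 67--92.

\bibitem{GHH} C. Garc\'ia, Z. Hassainia and T. Hmidi, {\it Time-periodic leapfrogging vortex rings
in the 3D Euler equations}, arXiv:2603.21644.

\bibitem{Ge} P. G\'erard, {\it The Cauchy problem for the Gross-Pitaevskii equation}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire {\bf 23} (2006), 765--779.

\bibitem{Hel} H. Helmholtz, {\it \"Uber Integrale der hydrodynamischen Gleichungen, welche den
Wirbelbewegungen entsprechen}, J. Reine Angew. Math. {\bf 55} (1858), 25--55.

\bibitem{JS} R. L. Jerrard and D. Smets, {\it Leapfrogging vortex rings for the three dimensional
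Gross-Pitaevskii equation}, Ann. PDE {\bf 4} (2018); arXiv:1606.05103.

\bibitem{JeSo} R. L. Jerrard and H. M. Soner, {\it The Jacobian and the Ginzburg-Landau energy},
Calc. Var. Partial Differential Equations {\bf 14} (2002), 151--191.

\bibitem{JeSp} R. L. Jerrard and D. Spirn, {\it Refined Jacobian estimates for Ginzburg-Landau
functionals}, Indiana Univ. Math. J. {\bf 56} (2007), 135--186.

\bibitem{JeSp2} R. L. Jerrard and D. Spirn, {\it Refined Jacobian estimates and Gross-Pitaevsky
vortex dynamics}, Arch. Ration. Mech. Anal. {\bf 190} (2008), 425--475.

\bibitem{KS} M. Kurzke and D. Spirn, {\it Quantitative equipartition of the Ginzburg-Landau energy
with applications}, Indiana Univ. Math. J. {\bf 59} (2010), 2077--2092.

\bibitem{LX} F.-H. Lin and J. X. Xin, {\it On the incompressible fluid limit and the vortex motion
law of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. {\bf 200} (1999), 249--274.

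\bibitem{Sa} P. G. Saffman, {\it The velocity of viscous vortex rings}, Stud. Appl. Math.
{\bf 49} (1970), 371--380.

\bibitem{Se} S. Serfaty, {\it Mean field limits of the Gross-Pitaevskii and parabolic
Ginzburg-Landau equations}, J. Amer. Math. Soc. {\bf 30} (2017), 713--768.

\end{thebibliography}
\end{document}
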